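# Equivariant Euler classes, elementary subgroups and proper actions of Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a Lie group $G$ act smoothly, properly and cocompactly on a manifold $M$ without boundary. For discrete $G$, Lück and Rosenberg proved that the class of the Euler operator in $KO_0^G(M)$ is the image of the universal equivariant Euler characteristic. We extend this to all Lie groups and determine which part of the Euler characteristic is used. Rationally, the Euler class is equivalent to the orbifold Euler characteristics of the fixed components of the Cartan subgroups. Integrally, it is determined by those of the $\mathbb R$-elementary subgroups whenever these numbers are defined, as they are for discrete, linear and almost connected groups. For discrete $G$ none of these subgroups can be omitted. For finite $G$ the finite orders of Euler classes are exactly the divisors of the real Artin exponent. Finally, if a discrete group has a noncyclic $\mathbb R$-elementary subgroup, then no Postnikov section of $M$, together with the Euler characteristic, decides whether the Euler class vanishes.

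## 0 Background and main results

Let $G$ be a Lie group with countably many components, and let $M$ be a cocompact proper smooth $G$-manifold without boundary. For any invariant metric, the operator $d+d^*$ on real $L^2$-forms, graded by parity, represents the *equivariant Euler class*
$$\operatorname{Eul}^G(M)\in KO_0^G(M)=KKO^G(C_0(M),\mathbb R).$$
Its combinatorial counterpart is the signed count of equivariant cells,
$$\chi^G(M)\in U^G(M)=\bigoplus_{(H)}\ \bigoplus_{WH\backslash\pi_0(M^H)}\mathbb Z .$$
Here $(H)$ runs over the conjugacy classes of compact subgroups, and $WH=N_G(H)/H$. A $G$-map $x\colon G/H\to M$ determines a basis element $[x]$, and we define
$$e^G(M)\colon U^G(M)\to KO_0^G(M),\qquad [x]\mapsto x_*\operatorname{Eul}^G(G/H).\tag{0.1}$$

For discrete $G$, Lück and Rosenberg [LR1, Theorem 0.3], extending Rosenberg [Ro], showed that $e^G(M)$ sends $\chi^G(M)$ to $\operatorname{Eul}^G(M)$. So the Euler class is determined by the orbifold Euler characteristics of the fixed components of *all* finite subgroups. They also showed that rationally it is equivalent to the numbers belonging to cyclic subgroups, and they found an Euler class of order two.

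Emerson and Meyer gave a combinatorial formula for simplicial actions [EM1], and a Lefschetz formula with fixed submanifolds for locally compact groups [EM2]. Liu, Wang, Wang and Xiang reproved the discrete case [LWWX1]. For almost connected groups acting on spin manifolds, they localized the class at the zero orbits of a Morse–Bott form [LWWX2].

We remove discreteness from the theorem of Lück and Rosenberg, and we strengthen its conclusion, already for finite groups. The following subgroups are the relevant ones.

**Definition 0.2.** A compact Lie group $L$ is *topologically cyclic* if it has a dense cyclic subgroup, that is, if $L$ is abelian and $\pi_0L$ is cyclic. Following Segal [Sg], we call such an $L\subseteq G$ a *Cartan subgroup* if $WL$ is discrete.

Let $p$ be a prime. A compact Lie group $E$ is *$p$-hyperelementary* if it has a topologically cyclic normal subgroup $L$ of $p$-power index with $|\pi_0L|$ prime to $p$. It is *$\mathbb R$-$p$-elementary* if, in addition, every element of $E$ acts on $\pi_0L$ as the identity or as inversion. It is *$\mathbb R$-elementary* if this holds for some $p$. For finite groups these are the usual notions [Se, §12.6].

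Let $y\colon G/E\to M$ be a $G$-map with $WE$ discrete. Let $C$ be the component of $M^E$ containing $y(1E)$, and let $W_y\subseteq WE$ be its stabilizer. If $W_y\backslash C$ is compact, there is a homomorphism
$$\operatorname{ch}_y\colon U^G(M)\to\mathbb Q$$
taking $\chi^G(M)$ to the orbifold Euler characteristic of the $W_y$-space $C$ (Section 2). The compactness is automatic for Cartan subgroups. We say that $M$ satisfies **(F)** if $WE\backslash M^E$ is compact for every $\mathbb R$-elementary $E$ with $WE$ discrete. By Lemma 2.6, (F) always holds if $G$ is discrete, linear or almost connected.

**Theorem 0.3 (The Euler class and Euler characteristics of fixed sets).** *Let $G$ be a Lie group with countably many components, $M$ a cocompact proper smooth $G$-manifold without boundary, and $u\in U^G(M)$.*

*(a) We have $e^G(M)(\chi^G(M))=\operatorname{Eul}^G(M)$.*

*(b) The element $e^G(M)(u)$ has finite order if and only if $\operatorname{ch}_y(u)=0$ for all $y\colon G/L\to M$ with $L$ a Cartan subgroup.*

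*(c) Assume (F). If $\operatorname{ch}_y(u)=0$ for all $y\colon G/E\to M$ with $E$ $\mathbb R$-$p$-elementary and $WE$ discrete, then $e^G(M)(u)$ has finite order prime to $p$. If this holds for every $p$, then $e^G(M)(u)=0$.*

*Thus, under (F), the Euler class is an additive function of the orbifold Euler characteristics belonging to $\mathbb R$-elementary subgroups alone.*

The analytic step in the proof is a localization formula. Call an invariant smooth function a *Morse function* if its Hessian is nondegenerate on the normal space of every critical orbit.

**Theorem 0.4 (The Euler class and critical orbits).** *Let $M$ be a proper smooth $G$-manifold without boundary, and let $f\ge0$ be an invariant Morse function with cocompact sublevel sets. Let $x_i\colon G/H_i\to M$ be its critical orbits and $V_i^-$ their negative normal spaces. Then*
$$\operatorname{Eul}^G(M)=\sum_i(-1)^{\dim V_i^-}(x_i)_*\bigl([\det V_i^-]\cap\operatorname{Eul}^G(G/H_i)\bigr).$$

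With complex coefficients this is a case of the Lefschetz formula of [EM2]. We prove the real version directly, since its local form is needed again for part (b). It also gives a version of (a) without cocompactness (Remark 2.3). Parts (b) and (c) rest on induction theorems for compact groups and on a trace attached to each Cartan subgroup.

The next result shows that (c) is sharp and identifies the possible torsion. For finite $G$, let $a(G)$ be the order of $1$ in the quotient of $RO(G)$ by the representations induced from cyclic subgroups. This real analogue of Lam's Artin exponent [La] divides $|G|$.

**Theorem 0.5 (Sharpness and orders).** *Let $G$ be finite.*

*(a) The group $G$ is $\mathbb R$-elementary if and only if there is a closed $G$-manifold $M$ with $\operatorname{Eul}^G(M)\ne0$ such that all components of $M^H$ have Euler characteristic zero for all $H\ne G$.*

*(b) The finite orders of the classes $\operatorname{Eul}^G(M)$, for closed $G$-manifolds $M$, are exactly the divisors of $a(G)$. In particular, every $m\ge1$ occurs for $G=(\mathbb Z/m)^2$.*

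Inducing up the manifolds in (a), we see that for a discrete group no conjugacy class of $\mathbb R$-elementary subgroups can be dropped from Theorem 0.3(c).

One would like to replace (c) by a combinatorial condition that is necessary as well as sufficient. The natural candidate is vanishing in zeroth Bredon homology with coefficients in the real representation ring. This works in certain cases of dimension at most four [LR1, Theorem 3.6(d)]. We show that it fails in general, as does every condition involving only a finite Postnikov section.

Call a $G$-map *$n$-connected* if it is $n$-connected on all fixed sets. Call $M$ and $M'$ *$n$-equivalent* if there are $n$-connected $G$-maps $M\to Z\leftarrow M'$ to a finite proper $G$-$CW$-complex under which $\chi^G(M)$ and $\chi^G(M')$ have the same image.

**Theorem 0.6 (Dependence on higher homotopy).** *For a countable discrete group $G$ the following are equivalent, where $M$ and $M'$ range over cocompact proper smooth $G$-manifolds without boundary.*

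*(a) Every $\mathbb R$-elementary subgroup of $G$ is cyclic.*

*(b) The class $\operatorname{Eul}^G(M)$ vanishes exactly when the orbifold Euler characteristics of the fixed components of all finite cyclic subgroups vanish.*

*(c) There is $n\ge1$ such that, whenever $M$ and $M'$ are $n$-equivalent, $\operatorname{Eul}^G(M)=0$ if and only if $\operatorname{Eul}^G(M')=0$.*

The sections are:

1. Deforming the Euler operator near critical orbits
2. Review of Euler characteristics for Lie group actions
3. The kernel of the transformation $e^G(M)$
4. Examples
   - 4.1 Manifolds with prescribed Euler characteristic
   - 4.2 Every finite $\mathbb R$-elementary group is needed
   - 4.3 The Artin exponent governs the torsion
   - 4.4 The Euler class depends on arbitrarily high homotopy

## 1 Deforming the Euler operator near critical orbits

In this section $M$ is a complete Riemannian manifold with a proper isometric $G$-action. For an invariant open set $U$, let $\mathcal C(U)$ be the graded real $C^*$-algebra of $C_0$-sections of the Clifford bundle, with $v^2=|v|^2$. On forms put
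$$\hat c(v)=\operatorname{ext}(v)+\operatorname{int}(v),\qquad c(v)=\operatorname{ext}(v)-\operatorname{int}(v).$$
The representation $\hat c$ and the operator $d+d^*$ define Kasparov's Dirac element $[d_M]\in KKO^G(\mathcal C(M),\mathbb R)$.

We use the following standard facts; see [K1, §4] and [HR, Chapter 10]. Every odd symmetric invariant operator with the principal symbol of $d+d^*$ is essentially self-adjoint and represents $[d_M]$. The restriction of $[d_M]$ to $\mathcal C(U)$ depends only on the Riemannian $G$-manifold $U$. The Euler class does not depend on the metric.

The action of a graded $G$-vector bundle $\xi$ on $KO^G$-homology is written $\xi\cap{}$. For compact $K\subseteq G$ this makes $KO_0^G(G/K)$ an $RO(K)$-module.

Choose a $K$-invariant splitting $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and an invariant inner product on $\mathfrak p$, with orthonormal basis $(e_i)$. Let $Y$ be a complete Riemannian $K$-manifold. The connection given by $\mathfrak p$ defines a complete metric on $G\times_KY$, which we call the *model metric*. Then
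$$L^2\Omega^*(G\times_KY)=\bigl(L^2(G)\otimes\Lambda^*\mathfrak p\,\hat\otimes\,L^2\Omega^*(Y)\bigr)^K .$$
Regard the $e_i$ as left invariant vector fields, and let $D_h$ be the symmetric part of $\sum_ie_i\otimes c(e_i)$. It commutes with $G$ and with $K$. The operator $D_h\hat\otimes1+1\hat\otimes(d+d^*)$ has the principal symbol of the Euler operator of $G\times_KY$.

The next lemma is a form of the multiplicativity of the index [AS].

**Lemma 1.1.** *Let $B$ be the sum of the Euler operator of $Y$ and an odd symmetric $K$-invariant bundle endomorphism. Assume that $B$ has compact resolvent. Then $Q=D_h\hat\otimes1+1\hat\otimes B$ represents*
$$[\ker B]\cap\operatorname{Eul}^G(G/K)\in KO_0^G(G/K),$$
*where $[\ker B]\in RO(K)$ is the even part minus the odd part.*

*Proof.* Decompose the Hilbert space as $\bigoplus_\mu\mathcal H_\mu$ according to the finite-dimensional eigenspaces of $B^2$. This decomposition is preserved by $Q$, $G$ and $C_0(G/K)$. On $\mathcal H_\mu$, the operator $Q$ is elliptic over $G/K$ and $Q^2=D_h^2+\mu$. As $\mu\to\infty$, the resolvent of $Q$ is locally compact over $G/K$. Commutators of $Q$ with $C_c^\infty(G/K)$ are bounded. So $Q$ is an unbounded Kasparov module, and its restriction to $\mathcal H_0$ represents the asserted class.

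On $\mathcal H_0^\perp$ consider the odd self-adjoint involution $J=1\hat\otimes B|B|^{-1}$. It commutes with $G$, $C_0(G/K)$ and $Q^2$, and $JQ+QJ=2(1\hat\otimes|B|)\ge0$. Therefore $F=Q(1+Q^2)^{-1/2}$ satisfies $JF+FJ\ge0$. The homotopy of [Bl, 17.2.7], which is $G$-invariant here, joins $F$ to the degenerate cycle $J$. ∎

Let $H\subseteq K$ be closed and let $\pi\colon G/H\to G/K$ be the projection. Taking $Y=K/H$ and using Hodge theory, we obtain
$$\pi_*\operatorname{Eul}^G(G/H)=\sum_i(-1)^i[H^i(K/H;\mathbb R)]\cap\operatorname{Eul}^G(G/K).\tag{1.2}$$
If $H$ is open in $K$, then $\pi$ is a finite covering. In that case, for $R\in RO(H)$,
$$\pi_*\bigl(R\cap\operatorname{Eul}^G(G/H)\bigr)=\operatorname{ind}_H^K(R)\cap\operatorname{Eul}^G(G/K),\tag{1.3}$$
because the two sides are represented by isomorphic cycles.

Now let $U\subseteq M$ be open and invariant. Let $w$ be an invariant continuous vector field on $\overline U$ with $|w|\le1$, and with $|w|=1$ on $\overline U\smallsetminus U$. Left Clifford multiplication by $w$ on the ideal $\mathcal C(U)$ defines
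$$[U,w]\in KKO^G(C_0(\overline U),\mathcal C(M)).$$
We use the same symbol for its image over $C_0(M)$. If $w$ extends to an invariant field on $M$ with $|w|=1$ outside $U$, then
$$\operatorname{Eul}^G(M)=[U,w]\otimes[d_M].\tag{1.4}$$
Indeed, $\operatorname{Eul}^G(M)=[M,0]\otimes[d_M]$ by definition, and the homotopy $tw$ gives $[M,0]=[M,w]$. The module of paths in $\mathcal C(M)$ ending in $\mathcal C(U)$ gives the *excision homotopy* from $[M,w]$ to $[U,w]$.

A *standard tube* about an orbit $x\colon G/H\hookrightarrow M$ is a neighbourhood $U$ whose closure is identified with the unit disc bundle of $G\times_HV$, carrying the model metric. Here $V$ is the normal representation.

**Lemma 1.5.** *Let $U$ be a standard tube, and let $V=V^+\oplus V^-$ be an orthogonal invariant splitting. Let $w$ be the vertical vector field $(v_+,v_-)\mapsto(v_+,-v_-)$. Then, in $KO_0^G(\overline U)$,*
$$[U,w]\otimes[d_M]=(-1)^{\dim V^-}x_*\bigl([\det V^-]\cap\operatorname{Eul}^G(G/H)\bigr).$$

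*Proof.* The projection $\overline U\to G/H$ is a proper $G$-homotopy inverse of $x$, so we may compute in $KO_0^G(G/H)$. By locality of the Dirac element we may replace $M$ by $G\times_HV$. The excision homotopy and a rescaling then identify $[U,w]$, as a class over $C_0(G/H)$, with the unbounded cycle $(\mathcal C(G\times_HV),w)$.

Represent the Dirac element by $D'=D_h\hat\otimes1+1\hat\otimes(d+d^*)$, and put $Q=D'+\hat c(w)$. This is the operator of Lemma 1.1 for the harmonic oscillator $B=d+d^*+\hat c(w)$ on $V$. That operator has compact resolvent, and its kernel is spanned by $e^{-|v|^2/2}\operatorname{vol}_{V^-}$ [Wi]. Hence $Q$ represents the right-hand side.

To see that $Q$ represents the Kasparov product, we check Kucerovsky's conditions [Ku]. All operators are $G$-invariant, so the check can be made after complexifying and forgetting $G$. The connection condition holds because $Q-D'$ is locally bounded and $D'$ has bounded graded commutators with smooth compactly supported Clifford sections. Next, $\hat c(w)$ anticommutes with $D_h\hat\otimes1$, and its anticommutator with the Euler operator of $V$ is constant. So there is a constant $\kappa$ with
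$$Q^2\ge|w|^2-\kappa,\qquad Q\hat c(w)+\hat c(w)Q\ge-\kappa .$$
These inequalities give the domain condition and the positivity condition. ∎

*Proof of Theorem 0.4.* Apply the equivariant Morse lemma [Wa, §4] in slices. This gives a locally finite family of disjoint closed tubes about the critical orbits, on which $f$ is a constant plus a positive multiple of $|v_+|^2-|v_-|^2$. Choose an invariant metric making these tubes standard. It can be made complete by stretching it near a sequence of regular levels that avoid the tubes.

The fields of Lemma 1.5 extend by $\nabla f/|\nabla f|$ outside the tubes. The theorem now follows from (1.4) and Lemma 1.5. An infinite sum is understood through the map
$$\prod_iKO_0^G(\overline U_i)=KO_0^G\Bigl(\coprod_i\overline U_i\Bigr)\to KO_0^G(M).\qquad∎$$

## 2 Review of Euler characteristics for Lie group actions

Let $X$ be a finite proper $G$-$CW$-complex. By Illman [Il], this includes cocompact proper smooth $G$-manifolds. The *component category* of $X$ has the $G$-maps $x\colon G/H\to X$ as objects. A morphism from $y\colon G/E\to X$ to $x$ is a $G$-map $\sigma\colon G/E\to G/H$ with $x\sigma\simeq_Gy$. Thus
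$$\operatorname{mor}(y,x)=\{gH\in(G/H)^E\mid x(gH)\text{ lies in the component of }y(1E)\text{ in }X^E\}.$$

The group $U^G(X)$ is free abelian on the isomorphism classes of objects, and (0.1) defines a natural homomorphism $e^G(X)$ on it. The element $\chi^G(X)$ is the sum of $(-1)^k[x]$ over the cells $G/H\times D^k$, where $x$ is the centre of the cell. It is homotopy invariant and additive under gluing [Lü, §§5–6].

For compact $K$, the group $U(K)=U^K(\mathrm{pt})$ is a ring under the cartesian product. Each closed $E\subseteq K$ gives a ring homomorphism
$$\phi_E\colon U(K)\to\mathbb Z,\qquad\chi^K(Y)\mapsto\chi(Y^E).$$
The number $\phi_K(a)$ is the coefficient of $[K/K]$ in $a$. For fixed $a$, the function $E\mapsto\phi_E(a)$ takes finitely many values. See [tD, IV.1–IV.3].

The alternating sum of real cohomology groups defines $j_K\colon U(K)\to RO(\pi_0K)\subseteq RO(K)$. By the Lefschetz formula for isometries, the character of $j_K(a)$ is
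$$j_K(a)(k)=\phi_{\overline{\langle k\rangle}}(a).\tag{2.1}$$

A map $x\colon G/K\to X$ induces $x_\#\colon U(K)\to U^G(X)$, which sends $[K/H]$ to the class of $G/H\to G/K\to X$. Formula (1.2) says that
$$e^G(X)(x_\#a)=x_*\bigl(j_K(a)\cap\operatorname{Eul}^G(G/K)\bigr).\tag{2.2}$$

*Proof of Theorem 0.3(a).* Invariant Morse functions exist on $M$. Indeed, invariant functions on a tube $G\times_HV$ correspond to $H$-invariant functions on $V$, and the two Morse conditions agree. For compact groups the Morse condition is dense, and it is open over compact sets [Wa, §4]. So finitely many successive perturbations in tubes produce a Morse function.

By the gradient flow, $M$ is built up to $G$-homotopy by attaching one pair $G\times_{H_i}(DV_i^-,SV_i^-)$ for each critical orbit. Additivity gives
$$\chi^G(M)=\sum_i(x_i)_\#\bigl(\chi^{H_i}(DV_i^-)-\chi^{H_i}(SV_i^-)\bigr).$$
The map $j_{H_i}$ sends the bracket to $(-1)^{\dim V_i^-}[\det V_i^-]$. Now apply (2.2) and Theorem 0.4. ∎

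**Remark 2.3.** Suppose that $M$ is proper but not cocompact. Choose an invariant smooth function $f>0$ with cocompact sublevel sets, and regular values $0=t_0<t_1<\cdots$ tending to infinity. Put $M_k=f^{-1}[t_{k-1},t_k]$. Perturb $f$ to a Morse function in the interior of each $M_k$, and apply the preceding argument to each of them. This gives the locally finite sum
$$\operatorname{Eul}^G(M)=\sum_ke^G(M_k)\bigl(\chi^G(M_k)-\chi^G(f^{-1}(t_{k-1}))\bigr),$$
with the inclusions understood.

We turn to the maps $\operatorname{ch}_y$, which for discrete $G$ are the components of the character map of [LR1]. Let $W$ be a discrete group, $S$ a $W$-set with finitely many orbits and finite stabilizers, and $h$ an invariant function on $S$. Write
$$\int_{W\backslash S}h=\sum_{Ws\subseteq S}\frac{h(s)}{|W_s|}.$$
Given a map $S\to S'$ of such sets, the orbit–stabilizer formula shows that one may first sum over the fibres and then integrate over $S'$. We call this *Fubini's rule*.

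For compact $E\subseteq G$, the Lie algebra of $WE$ is $(\mathfrak g/\mathfrak e)^E$. It maps onto every tangent space of $(G/H)^E$, so the $WE$-orbits in $(G/H)^E$ are open. In particular, $(G/H)^E$ is discrete if $WE$ is discrete.

Let $y\colon G/E\to X$ have $WE$ discrete. Let $C$ be the corresponding component of $X^E$, and assume that $W_y\backslash C$ is compact. Every $x\colon G/H\to X$ is a proper map, so $\operatorname{mor}(y,x)$ has finitely many $W_y$-orbits. Define
$$\operatorname{ch}_y[x]=\int_{W_y\backslash\operatorname{mor}(y,x)}1.\tag{2.4}$$
Then $\operatorname{ch}_y(\chi^G(X))$ counts the $W_y$-cells of $C$ with signs, each weighted by the inverse order of its stabilizer. This is the orbifold Euler characteristic. For $x\colon G/K\to X$ and $a\in U(K)$, Fubini's rule gives
$$\operatorname{ch}_y(x_\#a)=\int_{W_y\backslash\operatorname{mor}(y,x)}\bigl(gK\mapsto\phi_{g^{-1}Eg}(a)\bigr).\tag{2.5}$$

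**Lemma 2.6.** *Let $E\subseteq G$ be compact. Then $WE\backslash X^E$ is compact in each of the following cases:*

*(a) $E$ is a Cartan subgroup;*

*(b) the isotropy groups of $X$ are finite;*

*(c) $G$ has an injective continuous homomorphism to an almost connected Lie group.*

*Proof.* It suffices to show that $WE\backslash(G/H)^E$ is finite for each isotropy group $H$. This set consists of the $H$-conjugacy classes of those subgroups of $H$ that are conjugate to $E$ in $G$. In case (a) these are Cartan subgroups of $H$, and those form finitely many classes [Sg, §1]. Case (b) is clear.

For (c) it is enough to prove this finiteness for all compact subgroups $E,H$ of an almost connected group $G$. Let $K\supseteq H$ be maximal compact. The space $(G/K)^E$ is connected [Ab], so it is a single $WE$-orbit. This reduces the claim to the compact group $K$, where it is [Br, II.5.7]. ∎

Condition (F) can fail. Let $G=T^2\rtimes(\{\pm1\}\times\mathbb Z)$, where $\mathbb Z$ acts by a hyperbolic matrix, and let $G$ act on $\mathbb R$ through $\mathbb Z$. The subgroup $S^1\rtimes\{\pm1\}$ has finite Weyl group and fixes all of $\mathbb R$. In such cases the numbers in Theorem 0.3(c) are undefined, and we prove no substitute for that part.

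## 3 The kernel of the transformation $e^G(M)$

Write $e=e^G(M)$. The *size* of a compact Lie group $K$ is the pair $(\dim K,|\pi_0K|)$, ordered lexicographically. Proper closed subgroups have smaller size.

In the next two lemmas we allow $p=0$. In that case $\mathbb Z_{(p)}=\mathbb Q$, a $p$-group is trivial, "prime to $p$" means nonzero, and "$p$-hyperelementary" means topologically cyclic. Topologically cyclic groups are $p$-hyperelementary for every $p$. The first lemma is a variant of the induction theorems of Segal [Sg] and Fausk [Fa].

**Lemma 3.1.** *If the compact Lie group $K$ is not $p$-hyperelementary, there is $v\in U(K)\otimes\mathbb Z_{(p)}$ with $\phi_K(v)=1$ and $\phi_E(v)=0$ for all $p$-hyperelementary $E\subseteq K$.*

*Proof.* Let $L$ run over representatives of the finitely many conjugacy classes of Cartan subgroups of $K$ with $|\pi_0L|$ prime to $p$. Let $H_L\subseteq N_K(L)$ be the preimage of a Sylow $p$-subgroup of $N_K(L)/L$. It is $p$-hyperelementary, so $H_L\ne K$. A conjugate of $L$ lying in $H_L$ has trivial image in $H_L/L$, so it equals $L$. Hence $(K/H_L)^L=N_K(L)/H_L$, which has cardinality prime to $p$.

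Let $E\subseteq K$ be $p$-hyperelementary, with $L_0\lhd E$ as in Definition 0.2. Let $S$ be a maximal torus of the centralizer of $L_0$ in $K$. Then $L_0S$ is topologically cyclic, and its component group is a quotient of $\pi_0L_0$. Its centralizer has identity component $S$ and its automorphism group is discrete, so its Weyl group in $K$ is finite. After conjugation, $L_0S$ is therefore one of our groups $L$. The fixed point formulas for finite $p$-groups and for tori give
$$\phi_E[K/H_L]\equiv\phi_{L_0}[K/H_L]=\phi_L[K/H_L]\pmod p.$$
So $\phi_E[K/H_L]$ is prime to $p$.

Let $A_L$ be the finite set of those values of $E\mapsto\phi_E[K/H_L]$ that are prime to $p$. Then
$$v=\prod_L\prod_{n\in A_L}\Bigl(1-\frac1n[K/H_L]\Bigr)$$
has the required properties. ∎

**Lemma 3.2.** *Every element of $U^G(M)\otimes\mathbb Z_{(p)}$ is a sum $u'+u''$ with the following properties. The element $u'$ is a combination of classes $[x\colon G/K\to M]$ with $K$ $p$-hyperelementary. The element $u''$ is killed by $e\otimes\mathbb Z_{(p)}$, and by $\operatorname{ch}_y$ for every $y\colon G/E\to M$ such that $E$ is $p$-hyperelementary and $\operatorname{ch}_y$ is defined.*

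*Proof.* Consider $x\colon G/K\to M$ with $K$ not $p$-hyperelementary, and take $v$ from Lemma 3.1. By (2.1) we have $j_K(v)=0$. By (2.2) and (2.5), $x_\#v$ has the properties required of $u''$. The difference $[x]-x_\#v$ involves only proper subgroups of $K$. Induction on the size finishes the proof. ∎

Orbits with a Weyl group of positive dimension can be discarded, by the following observation.

**Lemma 3.3.** *Let $H$ be compact with $WH$ not discrete. Then $\operatorname{Eul}^G(G/H)=0$, and $(G/H)^E$ is empty for every compact $E$ with $WE$ discrete.*

*Proof.* A unit vector in $(\mathfrak g/\mathfrak h)^H$ gives an invariant unit vector field on $G/H$. Apply (1.4) with $U=\emptyset$. For the second claim, note that $WH$ acts freely from the right on the discrete set $(G/H)^E$. ∎

*Proof of Theorem 0.3(b).* Suppose first that $\operatorname{ch}_y(u)=0$ at all Cartan subgroups. Use Lemma 3.2 with $p=0$, and then Lemma 3.3. Without changing these numbers or the rational class $e(u)$, we may assume that $u=\sum b_i[y_i]$, where the $y_i\colon G/L_i\to M$ are pairwise nonisomorphic, the $L_i$ are Cartan subgroups, and $b_i\ne0$.

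If the sum is not empty, choose $L_i$ of maximal size. Every morphism $y_i\to y_k$ is then an isomorphism. So $\operatorname{ch}_{y_i}(u)=b_i\operatorname{ch}_{y_i}[y_i]\ne0$, a contradiction. Hence $e(u)$ vanishes rationally.

For the converse, fix $u$ and $y\colon G/L\to M$ with $L$ a Cartan subgroup. We construct a homomorphism $\theta\colon KO_0^G(M)\to\mathbb C$ and a number $\kappa>0$ such that
$$\theta(e(u))=\kappa\operatorname{ch}_y(u).\tag{3.4}$$
This suffices, since $\mathbb C$ is torsion-free.

Write $u$ as a finite sum of terms $x_\#a$, where the $x\colon G/K\hookrightarrow M$ are inclusions of distinct orbits. Choose a metric for which these orbits have disjoint standard tubes.

Let $C$ be the component of $M^L$ given by $y$, and let $\nu$ be its normal bundle. Let $N\subseteq N_G(L)$ be the stabilizer of $C$. Then $L$ is a compact open normal subgroup of $N$ with $N/L=W_y$, and $N$ acts cocompactly on $C$ by Lemma 2.6. Normalize the Haar measure of $N$ so that $L$ has volume $1$. Let $L_1$ be the union of the components of $L$ that generate $\pi_0L$.

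We define $\theta$ as complexification followed by three maps. All algebras in this list are complex.

1. By Kasparov's second Poincaré duality ([K2, §4]; see also [EM3, §§6–7]), the product with $[d_M]$ is an isomorphism
$$\mathcal RKK^G(M;C_0(M),\mathcal C(M))\xrightarrow{\ \cong\ }KK^G(C_0(M),\mathbb C).$$
The source is the group of $C_0(M)$-linear cycles. The first map is the inverse of this isomorphism.

2. Restrict cycles to the subspace $C$ and the group $N$. The Clifford bundle of $TM|_C$, as a right module over that of $TC$, is $\Lambda^*\nu\,\hat\otimes\operatorname{Cliff}(TC)$. It defines a class in $KK^N(\mathcal C(M)|_C,\mathcal C(C))$. Multiply by this class and by $[d_C]$, arriving in $K_0^N(C)$.

3. Apply the assembly map $K_0^N(C)\to K_0(C_r^*N)$, and then the functional $\tau(f)=\int_{L_1}f(h)\,dh$. This functional is a trace because $L_1$ is invariant under conjugation. It is bounded because the indicator function of $L_1$ is a multiple of the coefficient of the regular representation given by the indicator functions of $L^0$ and $L_1$.

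We record the effect of the third map on orbits. Let $z\in C$ have stabilizer $N_z$, and let $R\in RO(N_z)$. The orbit $Nz$ is discrete, and $z_*(R\cap\operatorname{Eul}^N(N/N_z))$ assembles to the image of $R\otimes\mathbb C\in K_0(C^*N_z)$. The formula for the central idempotents of $C^*N_z$ shows that its trace is
$$\frac1{[N_z:L]}\int_{L_1}\operatorname{tr}(h\mid R)\,dh.\tag{3.5}$$

Now consider one term $x_\#a$, with its tube $U$ and the outward radial field $w$. Let $\xi$ be a graded bundle on $\overline U$ given by $j_K(a)$. By (2.2) and Lemma 1.5, the first map sends $e(x_\#a)$ to the cycle $[U,w]$ twisted by $\xi$.

The set $U\cap C$ is a union of standard tubes for $N$ about the orbits in $x(G/K)\cap C\cong\operatorname{mor}(y,x)$. The field $w$ is tangent to $C$ and restricts to their radial fields. So the second map yields $[U\cap C,w]\otimes[d_C]$ twisted by $\xi\,\hat\otimes\,\Lambda^*\nu$. Lemma 1.5 for the group $N$, together with (3.5), gives
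$$\theta(e(x_\#a))=\sum_{Nz,\ z=x(gK)}\frac1{[N_z:L]}\int_{L_1}j_K(a)(g^{-1}hg)\,\det(1-h\mid\nu_z)\,dh .$$

Every component of $L_1$ contains a topological generator of $L$, and the character $j_K(a)$ is locally constant. By (2.1), the first factor in the integral is therefore the constant $\phi_{g^{-1}Lg}(a)$. The number
$$\kappa=\int_{L_1}\det(1-h\mid\nu_z)\,dh$$
does not depend on $z\in C$. It is positive, because $\det(1-h)\ge0$ for every orthogonal $h$, with strict inequality at topological generators since $\nu_z^L=0$. Comparison with (2.5) proves (3.4). ∎

For part (c) we must pass from hyperelementary to $\mathbb R$-elementary groups. To do so we allow coefficients on the orbits, using the functions familiar from the proof of Brauer's theorem [Se, §§10 and 12].

Fix a prime $p$. Let $\Lambda\subseteq\mathbb C$ be the ring generated by $\mathbb Z_{(p)}$ and the algebraic integers. It is torsion-free and $1/p\notin\Lambda$, so it is faithfully flat over $\mathbb Z_{(p)}$. For a finite group $\Gamma$, we identify elements of $RO(\Gamma)\otimes\Lambda$ with their characters.

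A *marking* of an $\mathbb R$-$p$-elementary group $E$ is a generator $\gamma$ of the subgroup $\pi_0L\subseteq\pi_0E$ of Definition 0.2. Define $\delta_\gamma\colon\pi_0E\to\{0,1\}$ to be $1$ exactly on the elements whose prime-to-$p$ part is $\gamma$ or $\gamma^{-1}$.

**Lemma 3.6.** *(a) The function $\delta_\gamma$ lies in $RO(\pi_0E)\otimes\Lambda$.*

*(b) Every finite group $\Gamma$ has marked $\mathbb R$-$p$-elementary subgroups $(F_j,\gamma_j)$ and numbers $a_j\in\mathbb Z_{(p)}$ such that*
$$\sum_ja_j\sum_{kF_j\in(\Gamma/F_j)^F}\delta_{\gamma_j}(k^{-1}\gamma k)=1\tag{3.7}$$
*for every marked $\mathbb R$-$p$-elementary subgroup $(F,\gamma)$. Moreover $\sum_ja_j\operatorname{ind}_{F_j}^\Gamma\delta_{\gamma_j}=1$.*

*Proof.* (a) Write $\pi_0E=\langle\gamma\rangle\rtimes P$ with $P$ a $p$-group, and let $m$ be the order of $\gamma$. Let $D$ be the quotient by the centralizer of $\gamma$ in $P$. Either $D=\langle\gamma\rangle$, or $p=2$ and $D$ is dihedral of order $2m$ with $m>1$ odd. In both cases $\delta_\gamma$ is inflated from the indicator function of $\{\gamma^{\pm1}\}\subseteq D$.

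The inner products of that function with the irreducible complex characters are algebraic integers divided by $m$. They agree on complex conjugate characters. As $D$ has no irreducible representation of quaternionic type, the claim follows.

(b) Let $\beta$ run over representatives of the elements of $\Gamma$ of order prime to $p$, up to conjugation and inversion. Let $N_\beta$ be the normalizer of the set $\{\beta^{\pm1}\}$. Put $Q_\beta=N_\beta/\langle\beta\rangle$, and let $S_\beta$ be a Sylow $p$-subgroup of $Q_\beta$. The numbers $n=|(Q_\beta/S_\beta)^P|$, for $p$-subgroups $P$, are prime to $p$. Put
$$\varepsilon_\beta=1-\prod_n\Bigl(1-\frac1n[Q_\beta/S_\beta]\Bigr)\in U(Q_\beta)\otimes\mathbb Z_{(p)}.$$
Then $\phi_P(\varepsilon_\beta)=1$ for every $p$-subgroup $P$. Being a polynomial in $[Q_\beta/S_\beta]$ without constant term, $\varepsilon_\beta$ has the form $\sum a_j[N_\beta/F_j]$ with each $F_j/\langle\beta\rangle$ a $p$-group. Mark these $F_j$ by $\gamma_j=\beta$, and collect the terms for all $\beta$.

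To check (3.7) we may assume that $\gamma$ is one of the representatives. Then $F\subseteq N_\gamma$. An $F$-fixed coset $kF_j$ contributes exactly when $\gamma_j=\gamma$ and $k\in N_\gamma$. So the sum is $\phi_{F/\langle\gamma\rangle}(\varepsilon_\gamma)=1$. The last assertion, evaluated at $h\in\Gamma$, is (3.7) for $F=\langle h\rangle$ marked by the prime-to-$p$ part of $h$. ∎

*Proof of Theorem 0.3(c).* Consider pairs $(x,f)$ with $x\colon G/H\to M$ and $f\in RO(\pi_0H)\otimes\Lambda$. Put
$$e(x,f)=x_*\bigl(f\cap\operatorname{Eul}^G(G/H)\bigr)\in KO_0^G(M)\otimes\Lambda .$$

A *test pair* $(y,\gamma)$ consists of a map $y\colon G/E\to M$, with $E$ $\mathbb R$-$p$-elementary and $WE$ discrete, and a marking $\gamma$ of $E$. Let $W_y'\subseteq W_y$ be the subgroup of finite index that preserves $\{\gamma^{\pm1}\}$. By (F) we can define
$$\operatorname{ch}_{y,\gamma}(x,f)=\int_{W_y'\backslash\operatorname{mor}(y,x)}\bigl(gH\mapsto f(g^{-1}\gamma g)\bigr).$$
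The integrand is $W'_y$-invariant because $f$ is a class function invariant under inversion. Extend $e$ and $\operatorname{ch}_{y,\gamma}$ linearly to formal combinations of pairs, and regard $[x]$ as $(x,1)$. Since $\operatorname{ch}_{y,\gamma}(x,1)=[W_y:W_y']\operatorname{ch}_y[x]$, all the $\operatorname{ch}_{y,\gamma}$ vanish on $u$.

We now change $u$ in three steps, keeping $e(u)$ and all $\operatorname{ch}_{y,\gamma}(u)$ fixed.

First, by Lemma 3.2, we arrange that $u$ involves only pairs $(x\colon G/K\to M,1)$ with $K$ $p$-hyperelementary.

Second, for such a pair apply Lemma 3.6(b) to $\Gamma=\pi_0K$. Let $E_j\subseteq K$ be the preimage of $F_j$. If $L\lhd K$ is as in Definition 0.2, then $E_j\cap L$ is topologically cyclic with component group $\langle\gamma_j\rangle$. So $E_j$ is $\mathbb R$-$p$-elementary with marking $\gamma_j$. Let $x_j$ be the composite $G/E_j\to G/K\to M$, and replace $(x,1)$ by $\sum_ja_j(x_j,\delta_{\gamma_j})$. This preserves $e$, by (1.3) and the last assertion of Lemma 3.6.

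The replacement also preserves $\operatorname{ch}_{y,\gamma}$. Indeed, the fibre of $\operatorname{mor}(y,x_j)\to\operatorname{mor}(y,x)$ over $gK$ is $(\Gamma/F_j)^F$, where $F$ is the image of $g^{-1}Eg$ in $\Gamma$. This $F$ is $\mathbb R$-$p$-elementary and is marked by the image of $g^{-1}\gamma g$. So the claim follows from (3.7) and Fubini's rule.

Third, discard the terms whose Weyl group is not discrete, using Lemma 3.3. Then collect isomorphic terms. Here two test pairs are isomorphic if some isomorphism in the component category matches their markings up to inversion.

We are left with
$$u=\sum_ib_i\,(y_i,\delta_{\gamma_i}),\qquad b_i\ne0,$$
where the $(y_i\colon G/E_i\to M,\gamma_i)$ are pairwise nonisomorphic test pairs. Suppose the sum is not empty, and choose $E_i$ of maximal size. If $\operatorname{ch}_{y_i,\gamma_i}(y_k,\delta_{\gamma_k})\ne0$, there is a morphism $y_i\to y_k$ carrying $\gamma_i$ to $\gamma_k^{\pm1}$. By maximality it is an isomorphism, so $k=i$. On the other hand, $\operatorname{ch}_{y_i,\gamma_i}(y_i,\delta_{\gamma_i})>0$, since the integrand is nonnegative and equals $1$ at the identity. This contradicts $\operatorname{ch}_{y_i,\gamma_i}(u)=0$.

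So the sum is empty, and $e(u)$ vanishes in $KO_0^G(M)\otimes\Lambda$. By faithful flatness it vanishes in $KO_0^G(M)\otimes\mathbb Z_{(p)}$, as required. ∎

## 4 Examples

Until the proof of Theorem 0.6, the group $G$ is finite. Then $\operatorname{ch}_y(\chi^G(X))=\chi(C)/|W_y|$, and the maps $\operatorname{ch}_y$ for all subgroups are jointly injective on $U^G(X)$ [LR1, Lemma 2.8].

### 4.1 Manifolds with prescribed Euler characteristic

A realization theorem for $\chi^G$ is proved in [LR2]. We need one that also controls higher homotopy.

**Lemma 4.1.** *Let $X\subseteq X'$ be finite $G$-$CW$-complexes whose relative cells have dimension greater than $n\ge1$. Let $u\in U^G(X)=U^G(X')$. There are $n$-equivalent closed $G$-manifolds $M,M'$ and $G$-maps $s\colon X\to M$ and $s'\colon X'\to M'$ with the following properties. Both maps have left $G$-homotopy inverses and are bijective on the components of all fixed sets, and*
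$$s_*u=\chi^G(M),\qquad s'_*u=\chi^G(M').$$

By Theorem 0.3(a), $\operatorname{Eul}^G(M)=s_*e^G(X)(u)$ then has the same order as $e^G(X)(u)$. The same holds for $M'$ and $X'$.

*Proof.* Attach cells of dimensions $n+1$ and $n+2$ trivially to $X'$, so as to arrange $\chi^G(X)=\chi^G(X')$. This is harmless, as the old complex is a retract of the new one.

Replace $X$ by an equivalent simplicial complex and take a smooth invariant regular neighbourhood in a representation. This gives a compact invariant submanifold $B\subseteq\mathbb R[G]^l$ of codimension zero with $B\simeq_GX$. Do the same for $X'$, with the same $l$. Choose an even $m\ge l+n+3$, and put
$$V=\mathbb R[G]^{m-l}\oplus\mathbb R,\qquad M_0=\partial(B\times DV),$$
with the corners smoothed.

The projection $r_0\colon M_0\to B\simeq X$ has a homotopy section $s_0$, given by a fixed unit vector of $V$. The map $r_0$ is $n$-connected, because $B^H\times DV^H$ arises from its boundary by attaching cells of dimension at least $\dim V^H$. These fixed sets have odd dimension, so each of their components has half the Euler characteristic of its boundary. Hence $(r_0)_*\chi^G(M_0)=2\chi^G(X)$.

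Every tangent representation of $M_0$ is a restriction of $T=\mathbb R[G]^m$. In particular, the points with isotropy group exactly $H$ are dense in $M_0^H$. For each basis element $[x\colon G/H\to X]$, choose such a point $z_x$ in the corresponding component. We take these points in distinct orbits and outside the image of $s_0$.

Let $Y_x$ be a closed connected manifold of dimension $m[G:H]$, and put $F_x=\operatorname{map}(H,Y_x)$. The fixed sets of this $H$-manifold are powers of $Y_x$, hence connected. Its tangent representation at a constant map is $T|_H$. Let $M$ be the equivariant connected sum of $M_0$ with all the $G\times_HF_x$, along the orbits $Gz_x$.

Let $Z$ be obtained from $X$ by attaching each $G\times_HF_x$ along its base orbit, by means of $x$. Pinching the connecting spheres of $M$ is an $(m-1)$-connected map. Following it by $r_0$ gives an $n$-connected map $M\to Z$. Collapsing the $F_x$ then gives $r\colon M\to X$, which is bijective on the components of all fixed sets. The map $s_0$ yields a homotopy section $s$ of $r$. By additivity,
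$$r_*\chi^G(M)=2\chi^G(X)+\sum_{[x\colon G/H\to X]}x_\#\bigl(\chi^H(F_x)-\chi^H(S^T)\bigr).$$

The summand belonging to $x$ is $(\chi(Y_x)-2)[x]$ plus terms with smaller isotropy groups. In every even dimension $d\ge4$, connected sums of copies of $\mathbb RP^d$ and $S^2\times S^{d-2}$ realize all integers as Euler characteristics. So we can choose the $Y_x$, by downward induction on $|H|$, such that $r_*\chi^G(M)=u$. Then $\chi^G(M)=s_*u$, because $r_*$ is bijective on $U^G$.

The same $Y_x$ work for $X'$, and give $M'$ and $Z'\supseteq Z$. The maps $M\to Z\subseteq Z'\leftarrow M'$ form an $n$-equivalence. ∎

### 4.2 Every finite $\mathbb R$-elementary group is needed

For a family $\mathcal F$ of subgroups, let $X_{\mathcal F}$ be the unreduced suspension of the finite $G$-set $\coprod_{H\in\mathcal F}G/H$. Let $x_\pm$ be the suspension points, and put $u_0=[x_+]-[x_-]$. This generalizes the configuration in the $S_3$-example of [LR1].

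For $H\in\mathcal F$ the fixed set $X_{\mathcal F}^H$ is connected, so $\operatorname{ch}_y(u_0)=0$ for $y\colon G/H\to X_{\mathcal F}$. The Mayer–Vietoris sequence
$$\bigoplus_{H\in\mathcal F}RO(H)\xrightarrow{(\operatorname{ind},-\operatorname{ind})}RO(G)\oplus RO(G)\longrightarrow KO_0^G(X_{\mathcal F})$$
shows that
$$e^G(X_{\mathcal F})(u_0)\ \text{ has the order of $1$ in }\ RO(G)\Big/\sum_{H\in\mathcal F}\operatorname{ind}_H^GRO(H).\tag{4.2}$$

*Proof of Theorem 0.5(a).* If $G$ is not $\mathbb R$-elementary, Theorem 0.3(c) rules out such a manifold.

Let $G$ be $\mathbb R$-$p$-elementary with marking $\gamma$, and let $\mathcal F$ consist of its proper subgroups. We argue as in Green's converse to Brauer's theorem [Se, §11.3]. Let $H\ne G$ and $\rho\in RO(H)$. If $\gamma\notin H$, then $(\operatorname{ind}_H^G\rho)(\gamma)=0$, since $\langle\gamma\rangle$ is normal. If $\gamma\in H$, then $p$ divides $[G:H]$, and $(\operatorname{ind}_H^G\rho)(\gamma)=[G:H]\rho(\gamma)$ because $\rho(\gamma^{-1})=\rho(\gamma)$.

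In either case the value is $p$ times an algebraic integer. So $1$ is not a sum of such induced characters, and $e^G(X_{\mathcal F})(u_0)\ne0$ by (4.2). Apply Lemma 4.1 with $X=X'=X_{\mathcal F}$ and $u=u_0$. ∎

### 4.3 The Artin exponent governs the torsion

*Proof of Theorem 0.5(b).* Suppose that $\operatorname{Eul}^G(M)$ has finite order. By Theorem 0.3(b), all fixed components of cyclic subgroups have Euler characteristic zero. For each cyclic $L$ this gives $\chi^L(M)=0$, and hence $\operatorname{res}_L^G\operatorname{Eul}^G(M)=\operatorname{Eul}^L(M)=0$. Write $a(G)=\sum_L\operatorname{ind}_L^G\rho_L$, with $L$ cyclic and $\rho_L\in RO(L)$. Frobenius reciprocity gives
$$a(G)\operatorname{Eul}^G(M)=\sum_L\operatorname{ind}_L^G\bigl(\rho_L\cdot\operatorname{res}_L^G\operatorname{Eul}^G(M)\bigr)=0 .$$

Conversely, let $\mathcal F$ be the family of cyclic subgroups. By (4.2), $e^G(X_{\mathcal F})(u_0)$ has order $a(G)$. Applying Lemma 4.1 to the multiples of $u_0$ realizes every divisor of $a(G)$.

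Finally, every cyclic subgroup of $(\mathbb Z/m)^2$ has index divisible by $m$. Comparing dimensions shows that $m$ divides $a((\mathbb Z/m)^2)$. ∎

### 4.4 The Euler class depends on arbitrarily high homotopy

**Proposition 4.3.** *Let $G$ be finite, $\mathbb R$-elementary and not cyclic. There are a finite $G$-$CW$-complex $X$ and $u\in U^G(X)$ such that $e^G(X)(u)\ne0$, but for every $n$ this class can be killed by attaching finitely many cells of dimension greater than $n$.*

*Proof.* Let $X_1=X_{\mathcal F}$ for the family of proper subgroups, with base point $x_-$. Put $\xi=e^G(X_1)(u_0)\in\widetilde{KO}{}_0^G(X_1)$. By Subsection 4.2 this class is nonzero. It has finite order by (4.2), since $\mathcal F$ contains all cyclic subgroups.

Construct $X_1\subseteq X_2\subseteq\cdots$ so that $X_k^H$ is $(k-1)$-connected for all $H\ne G$. To do so, let $X_{k+1}$ be the cone of a based map
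$$\alpha_k\colon(S_k)_+\wedge S^k\to X_k$$
representing generators of the finitely generated groups $\pi_k(X_k^H)$. Here $S_k$ is a finite $G$-set.

*The class $\xi$ survives in $X_2$.* The group $\widetilde{KO}{}_0^G((S_1)_+\wedge S^1)$ is a sum of groups $KO_{-1}(\mathbb RH)$. These are zero, since $KO_{-1}$ vanishes for $\mathbb R$, $\mathbb C$ and $\mathbb H$.

*The class $\xi$ dies in some $X_k$.* Let $V$ be the sum of eight copies of the reduced regular representation. It is a spin representation of dimension divisible by $8$. Equivariant Bott periodicity gives $\widetilde{KO}{}_0^H(S^V)\cong RO(H)$, compatibly with restriction.

Every cyclic subgroup is proper, so it fixes a path from $0$ to $\infty$ in $S^V$. Hence $[0]-[\infty]$ restricts to zero on all cyclic subgroups. It therefore vanishes in $\widetilde{KO}{}_0^G(S^V)$. Since $V^G=0$, obstruction theory gives, for $k\ge\dim V$, a $G$-map $S^V\to X_k$ sending $0$ to $x_+$ and $\infty$ to $x_-$. So $\xi$ vanishes in $X_k$.

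*Construction of $X$.* By the two claims, there is $k\ge2$ such that $\xi$ is nonzero in $X_k$ and zero in $X_{k+1}$. Then $\xi=(\alpha_k)_*\zeta$ for some $\zeta\in\widetilde{KO}{}_0^G((S_k)_+\wedge S^k)$. Let $d$ be the order of the torsion subgroup of the finitely generated group $\widetilde{KO}{}_0^G(X_k)$. Put
$$P=S^k\cup_dD^{k+1},\qquad X=X_k\cup_{\alpha_k}\bigl((S_k)_+\wedge P\bigr),$$
and let $u$ be the image of $u_0$.

The complex $X$ is the cone of $\alpha_k$ precomposed with a map of degree $d$. So the kernel of $\widetilde{KO}{}_0^G(X_k)\to\widetilde{KO}{}_0^G(X)$ consists of multiples of $d$, and contains no nonzero element of finite order. Therefore $e^G(X)(u)\ne0$.

*Killing the class.* The space $P$ is simply connected with finite reduced homology, so its homotopy groups are finite. Let $P[n]$ be its $n$-th Postnikov section, obtained by attaching cells of dimension at least $n+2$. By Anderson and Hodgkin [AH], $\widetilde K_*(K(A,j))=0$ for $A$ finite abelian and $j\ge2$. Induction over the Postnikov fibrations gives $\widetilde K_*(P[n])=0$. By the exact sequence relating $KO$ and $K$, the nilpotent element $\eta$ then acts invertibly on $\widetilde{KO}_*(P[n])$. So this group vanishes too.

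For a finite complex $Y$ with trivial action, $\widetilde{KO}{}_0^G((S_k)_+\wedge Y)$ is naturally a finite sum of copies of $\widetilde{KO}_0(Y)$, $\widetilde K_0(Y)$ and $\widetilde{KO}_4(Y)$. Hence $\zeta$ dies in $(S_k)_+\wedge P'$ for some finite complex $P'$ with $P\subseteq P'\subseteq P[n]$. Glue $(S_k)_+\wedge P'$ to $X$ along $(S_k)_+\wedge P$. This adds finitely many cells, all of dimension greater than $n$, and kills $e^G(X)(u)$. ∎

*Proof of Theorem 0.6.* Parts (b) and (c) of Theorem 0.3 show that (a) implies (b). Statement (b) implies (c) with $n=1$, since $1$-equivalent manifolds have the same orbifold Euler characteristics.

Suppose that (a) fails, and let $E\subseteq G$ be $\mathbb R$-elementary and noncyclic. For each $n$, Proposition 4.3 and Lemma 4.1 give $n$-equivalent closed $E$-manifolds $M$ and $M'$ with $\operatorname{Eul}^E(M)\ne0$ and $\operatorname{Eul}^E(M')=0$. The manifolds $G\times_EM$ and $G\times_EM'$ are again $n$-equivalent. The induction isomorphism $KO_0^E(-)\cong KO_0^G(G\times_E-)$ preserves Euler classes. So (c) fails. ∎

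**Remark 4.4.** In these examples $M$ and $M'$ have the same zeroth Bredon homology, and their Euler characteristics have the same image in it. That image is nonzero, because $e^E(M)$ factors through Bredon homology [LR1, Theorem 3.6(a)]. So the edge homomorphism from zeroth Bredon homology to $KO_0^E(M')$ kills the nonzero image of $\chi^E(M')$.
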